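\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bc}{\mathbf{C}}
\newcommand{\br}{\mathbf{R}}
\newcommand{\bz}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\red}{\mathrm{red}}

\title{Chern character for Schwartz algebras on the unitary dual
of a reductive $p$-adic group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The classical Chern character identifies the rational $K$-theory of a compact
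Hausdorff space $X$ with its rational \v{C}ech cohomology. Nothing is assumed
here about the regularity of $X$. Regularity begins to matter when cohomology
is to be computed by differential forms. For a closed manifold $X$, Connes'
calculation of periodic cyclic homology \cite{Connes} turns the classical
statement into an isomorphism
\begin{equation}\label{classical}
ch: K_*(C(X))\otimes_{\bz}\bc\simeq HP_*(C^\infty(X)).
\end{equation}
The formulae of Cuntz and Quillen \cite{CQ1} define such a map for any
$C^*$-algebra and any dense Fr\'echet subalgebra with the same $K$-theory, and
one may ask whether it is again bijective.

Let $G$ be a reductive $p$-adic group, that is, the group of rational points
of a connected reductive group over a nonarchimedean local field $F$. Let
$S(G)$ be its Harish-Chandra Schwartz algebra. Brodzki and Plymen \cite{BP2}
proved that
$$
ch: K_*(C^*_r(G))\otimes_{\bz}\bc\to HP_*(S(G))
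$$
is an isomorphism for $G=GL(n,F)$, a result which is used in \cite{BHP}.
Solleveld extended it to every $G$ \cite{Sol1,Sol2} and later computed the
Hochschild homology of $S(G)$ \cite{Sol3}. Clare and Crisp \cite{CC} have
described $K_*(C^*_r(G))$ by twisted equivariant $K$-theory. This work rests
on the Plancherel theorem, which presents $S(G)$ by invariant smooth functions
on compact tori, and it concerns only the tempered dual. For the rest of the
unitary dual there is no such presentation, and in general no classification.

In this paper we extend the isomorphism to the whole unitary dual. For
$2\le q\le\infty$ let $C^*_q(G)$ be the completion of the Hecke algebra
defined by the irreducible unitary representations whose coefficients are
$L^{q+\epsilon}$ modulo the centre (compare \cite{BG}). Thus $C^*_2(G)$ is the
reduced $C^*$-algebra and $C^*_\infty(G)$ is the full one. Let $S_q(G)$
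consist of the elements of $C^*_q(G)$ which are bi-invariant under a compact
open subgroup, and whose distance from the functions supported in the ball of
radius $n$ decreases faster than every power of $n$. Then $S_2(G)=S(G)$. We
prove that
\begin{equation}\label{intro}
ch: K_*(C^*_q(G))\otimes_{\bz}\bc\to HP_*(S_q(G))
\end{equation}
is an isomorphism for every $G$ and every $q$. The statement cannot be
extended to all $C^*$-completions of the Hecke algebra (Remark \ref{wild}).

We also determine how much decay the isomorphism (\ref{intro}) requires.
Replace rapid decrease by the bound $O(1/\omega(n))$, where $\omega\ge1$ is
nondecreasing and $\omega(2n)=O(\omega(n))$. If $G$ is not compact, the map is
then
$$
\mbox{injective}\iff\limsup_n\frac{\log\omega(n)}{\log n}>0,\qquad
\mbox{bijective}\iff\liminf_n\frac{\log\omega(n)}{\log n}>0 .
$$
These statements make up Theorem \ref{main}. Algebras smaller than $S_q(G)$,
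defined by faster rates of decay, are not considered.

The Plancherel theorem is replaced by real algebraic geometry. We show that
the unitary dual is semialgebraic at each level, by the constancy of
signatures in continuous families, an idea familiar from work on unitarity
such as \cite{BM,Ciu}. We then prove the analogue of (\ref{classical}) for
every $C^*$-algebra with a semialgebraic dual. It is close in spirit to the
theorem of Brasselet and Pflaum on Whitney functions \cite{BrPf}. As in
\cite{KNS,Sol1}, we stratify the dual and use excision. A semialgebraic
triangulation preserves H\"older continuity but not smoothness, so we do this
for an algebra of H\"older functions (see \cite{GN} for cyclic cocycles on
such algebras). Inequalities of Markov and Jackson type then take us back to
the Schwartz algebra. In the end the isomorphism comes from (\ref{classical})
for spheres.

\section{Differential subalgebras and the Chern character}

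This section provides the means of comparing the periodic cyclic homology of
two subalgebras of a Banach algebra. The letter $c$ denotes a positive
constant which may change from one occurrence to the next.

Fr\'echet algebras are complex, not necessarily unital, and topologized by
submultiplicative seminorms. Tensor products are completed projective ones.
Put $\Omega^0A=A$ and $\Omega^nA=\tilde A\otimes A^{\otimes n}$ for $n\ge1$,
where $\tilde A$ is the unitization. Then $HP_*(A)$ is the homology of the
Fr\'echet space $\widehat\Omega A=\prod_n\Omega^nA$ with differential
$\partial=B-b$. We use the $K$-theory of Phillips \cite{Phillips} and the
Chern character of \cite{CQ1,BP2}. For an idempotent $e$, the component of
$ch(e)$ in degree zero is $\tr e$. For an invertible matrix $g$ over $\tilde A$,
\begin{equation}\label{odd}
ch(g)=\sum_{n\ge0}n!\,\tr\big(g^{-1}dg\,(dg^{-1}dg)^n\big).
\end{equation}

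The functor $HP_*$ is invariant under smooth homotopies and under passage to
matrix algebras. An extension which is \emph{linearly split}, that is, has a
continuous linear section, gives a natural six-term exact sequence
\cite{CQ2,Cu1}. The Chern character commutes with the boundary maps up to
nonzero constants \cite{Nistor}; see \cite[Theorem 1]{Sol1}. We say that $A$
\emph{has property} (Ch) if $K_*(A)$ is finitely generated and
$ch:K_*(A)\otimes\bc\to HP_*(A)$ is bijective. By the five lemma, if two terms
of a linearly split extension have property (Ch), so does the third.

The following lemma is the device used by Cuntz for Schatten ideals \cite{Cu2}.

\begin{lemma}\label{nil}
Let $J\subset I$ be a continuous inclusion of Fr\'echet algebras, and suppose
that the product is a continuous map $I\times I\to J$. Then
$HP_*(J)\to HP_*(I)$ is an isomorphism.
\end{lemma}

\begin{proof}
Give $P=I\oplus J$ the product $\xi\eta=(0,\sigma(\xi)\sigma(\eta))$, where
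$\sigma(x,y)=x+y$. If $\nu$ is a continuous seminorm on $J$ and $\nu'$ is a
large enough submultiplicative seminorm on $I$, then
$2(\nu'(x)+\nu'(x+y)+\nu(y))$ is submultiplicative. So $P$ is a Fr\'echet
algebra. The inclusion factors as $J\to P\stackrel{\sigma}{\to}I$, and both
maps belong to linearly split extensions. The algebras $P/J$ and $\ker\sigma$
have zero product, hence are smoothly contractible. Excision finishes the proof.
\end{proof}

Let $C$ be a Banach algebra with norm $|\cdot|$. A \emph{differential
subalgebra} of $C$ (compare \cite{BC}) is a subalgebra $D$ with a complete
norm such that
\begin{equation}\label{diff}
|a|\le c\|a\|_D,\qquad \|ab\|_D\le c\,\big(\|a\|_D|b|+|a|\,\|b\|_D\big).
\end{equation}
Inclusions between such subalgebras are continuous, by the closed graph
theorem. Applying (\ref{diff}) to $a^n\cdot a^n$ shows that $a$ has the same
spectral radius in $D$ as in $C$. Therefore a dense differential subalgebra,
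or a dense countable intersection of them, is closed under holomorphic
functional calculus and has the same $K$-theory as $C$ \cite{Bost,Phillips}.

In the next proof, smoothing operators serve as an asymptotic morphism. This
idea comes from Puschnigg's derivation lemma in asymptotic cyclic cohomology
\cite{Pus}.

\begin{proposition}\label{compare}
Let $i:B\subset A$ be an inclusion of differential subalgebras of $C$, and let
$\Lambda$ be an infinite set of positive integers. Suppose that there are
$\epsilon,\tau>0$ and linear maps $\phi_n:A\to B$, $n\in\Lambda$, with
\begin{equation}\label{smoothing}
\|\phi_na\|_B\le cn^{\tau}\|a\|_A,\qquad |a-\phi_na|\le cn^{-\epsilon}\|a\|_A .
\end{equation}
\begin{itemize}
\item[\rm(a)] If $\Lambda$ contains every positive integer, then
$i_*:HP_*(B)\to HP_*(A)$ is bijective.
\item[\rm(b)] If $HP_*(B)$ is finite dimensional, then $i_*$ is injective.
\end{itemize}
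\end{proposition}

\begin{proof}
(a) Taking $n=\lceil e^{j/\epsilon}\rceil$ gives maps $\psi_j$, $j\ge0$, and
an integer $m_0\ge0$ with
$$
\|\psi_ja\|_B\le ce^{m_0j}\|a\|_A,\qquad |a-\psi_ja|\le ce^{-j}\|a\|_A .
$$
Choose $\rho\in C_c^\infty(0,2)$ with $\sum_{j\in\bz}\rho(t-j)=1$, and put
$\chi(t)=\sum_{j\ge0}\rho(t-j)$. Then $\chi(t)=0$ for $t\le0$ and $\chi(t)=1$
for $t\ge1$.

Let $D$ be $A$ or $B$. By a path in $D$ we mean a smooth map $f:\br\to D$
which vanishes for $t\le0$. For $m\ge-1$ let $I_m(D)$ be the space of paths
for which all the seminorms
$$
P_r(f)=\max_{l\le r}\sup_t e^{t}|f^{(l)}(t)|,\qquad
Q_{m,r}(f)=\max_{l\le r}\sup_t e^{-mt}\|f^{(l)}(t)\|_D
$$
are finite. The Leibniz rule and (\ref{diff}) give $P_r(fg)\le c_rP_r(f)P_r(g)$ and
$$
Q_{m-1,r}(fg)\le c_r\big(Q_{m,r}(f)P_r(g)+P_r(f)Q_{m,r}(g)\big).
$$
So $I_m(D)$ is a Fr\'echet algebra. By Lemma \ref{nil}, applied $m_0+1$ times,
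the inclusion $I_{-1}(D)\subset I_{m_0}(D)$ is an isomorphism on $HP_*$.

Let $\Sigma D\supset I_{-1}(D)$ be the algebra of paths of Schwartz class. For
$J$ equal to $I_{m_0}(D)$, $I_{-1}(D)$ or $\Sigma D$, the limit at infinity
gives a linearly split extension
$$
0\to J\to J+\chi D\to D\to0 .
$$
Let $\partial_D$ be the boundary map of the first of these. In the third, the
substitution $t=s/(1-s)$ identifies the middle term with the smooth cone of
$D$, which is smoothly contractible \cite{Cu2}. Its boundary map is therefore
invertible, and we obtain a map
$$
r_D: HP_{*+1}(I_{m_0}(D))\simeq HP_{*+1}(I_{-1}(D))\to HP_{*+1}(\Sigma D)\simeq HP_*(D).
$$
By naturality $r_D\partial_D=1$, and $i_*r_B=r_Ai'_*$, where $i'$ is the
inclusion of $I_{m_0}(B)$ in $I_{m_0}(A)$.

Now let $\cE$ consist of the paths $f$ in $B$ for which there is $a\in A$,
necessarily unique, such that all the seminorms
$$
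\|a\|_A+P_r(f-\chi a)+Q_{m_0,r}(f)
$$
are finite, with $Q_{m_0,r}$ computed in $B$. The derivatives of such a path
are bounded in $C$. Hence (\ref{diff}) and the identity
$$
fg-\chi ab=(f-\chi a)g+\chi a(g-\chi b)+(\chi^2-\chi)ab
$$
show that these seminorms are submultiplicative up to constants. The extension
$0\to I_{m_0}(B)\to\cE\to A\to0$ has the continuous linear section
$a\mapsto\sum_{j\ge0}\rho(t-j)\psi_ja$. Let $\partial_{\cE}$ be its boundary
map. The inclusions
$$
I_{m_0}(B)+\chi B\subset\cE\subset I_{m_0}(A)+\chi A
$$
give $\partial_{\cE}i_*=\partial_B$ and $i'_*\partial_{\cE}=\partial_A$. Thus
$r_B\partial_{\cE}i_*=1$ and $i_*r_B\partial_{\cE}=r_A\partial_A=1$.

(b) We use sequences $(b_n)_{n\in\Lambda}$ in $B$ in place of paths. Let $I_m$
be the Banach algebra of sequences with $|b_n|=O(n^{-\epsilon})$ and
$\|b_n\|_B=O(n^{m\epsilon})$. Fix an integer $m\ge\tau/\epsilon$. Let $\cE$ be
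the Banach algebra of sequences with $\|b_n\|_B=O(n^{m\epsilon})$ and
$|b_n-a|=O(n^{-\epsilon})$ for some $a\in A$. As before,
$0\to I_m\to\cE\to A\to0$ is linearly split and $HP_*(I_{-1})\simeq HP_*(I_m)$.

Embed $B$ in $\cE$ as the constant sequences. If $i_*x=0$, then the image of
$x$ in $HP_*(\cE)$ is represented by a cycle $\eta\in\widehat\Omega I_{-1}$.
Evaluation at $n$ is a homomorphism $ev_n:\cE\to B$ which is the identity on
$B$, so every $ev_n(\eta)$ represents $x$. The norm of $ev_n$ on $I_{-1}$
tends to zero, so $ev_n(\eta)\to0$. The boundaries in $\widehat\Omega B$ have
finite codimension in the cycles, and are therefore closed by the open mapping
theorem. Hence $x=0$.
\end{proof}

\begin{lemma}\label{milnor}
Let $B_1\supset B_2\supset\cdots$ be Banach algebras whose inclusions are
continuous, have dense range and induce isomorphisms on $HP_*$. Then
$HP_*(\bigcap_sB_s)\simeq HP_*(B_1)$.
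\end{lemma}

\begin{proof}
The projective tensor product commutes with projective limits of Banach spaces
along maps with dense range. The Mittag-Leffler theorem, applied in each
degree, then gives an exact sequence of complexes
$$
0\to\widehat\Omega\Big(\bigcap_sB_s\Big)\to\prod_s\widehat\Omega B_s
\xrightarrow{\,1-\mathrm{shift}\,}\prod_s\widehat\Omega B_s\to0 .
$$
On homology the last map is onto, with kernel $HP_*(B_1)$.
\end{proof}

\begin{lemma}\label{sphere}
Let $S^m=\br^m\cup\{\infty\}$ be the round sphere, $m\ge1$, and let
$\beta>0$. Let $D$ be a differential subalgebra of $C_0(\br^m,M_k(\bc))$ which
consists of $\beta$-H\"older functions on $S^m$ and contains all Lipschitz
functions vanishing at $\infty$. Then $D$ has property {\rm(Ch)}.
\end{lemma}

\begin{proof}
Let $B_s$, $s\ge1$, be the algebra of $C^s$ functions $S^m\to M_k(\bc)$ which
vanish at $\infty$. It is a differential subalgebra by the
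Landau--Kolmogorov interpolation inequalities. Let $\mu_n$ be convolution with
a smooth approximate identity of width $1/n$ on $SO(m+1)$. The maps
$f\mapsto\mu_nf-(\mu_nf)(\infty)$ from $D$ to $B_s$ satisfy (\ref{smoothing}).
By Proposition \ref{compare} and Lemma \ref{milnor}, the inclusion
$\bigcap B_s\subset D$ is an isomorphism on $HP_*$. It is also one on $K_*$.
Finally, $\bigcap B_s$ is the kernel of a split surjection
$M_k(C^\infty(S^m))\to M_k(\bc)$, so it has property (Ch) by (\ref{classical}).
\end{proof}

\section{The Schwartz algebra of a semialgebraic $C^*$-algebra}

Let $C$ be a unital $C^*$-algebra, with norm $|\cdot|$, generated by $1$ and
self-adjoint elements $h_1,\dots,h_d$. Let $H_n$ be the span of the words of
length at most $n$ in the generators. We say that its elements have degree at
most $n$, and we put
$$
H=\bigcup_nH_n,\qquad E_n(a)=\min\{|a-f| : f\in H_n\}.
$$
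A \emph{weight} is a nondecreasing function $\omega\ge1$ on the positive
integers with $\omega(2n)\le c\,\omega(n)$. Every weight is bounded by a
polynomial. Let $\cS^\omega(C)$ be the Banach space of all $a\in C$ for which
$$
\|a\|_\omega=|a|+\sup_n\omega(n)E_n(a)
$$
is finite. These are the approximation algebras of \cite{GK}. They are
differential subalgebras, because $E_{2n}(ab)\le E_n(a)|b|+2|a|E_n(b)$. Clearly
\begin{equation}\label{polynorm}
\|f\|_\omega\le2\omega(n)|f|\qquad(f\in H_n).
\end{equation}
We write $\cS^s(C)$ when $\omega(n)=n^s$. The \emph{Schwartz algebra} of $C$
is the Fr\'echet algebra $\cS(C)=\bigcap_s\cS^s(C)$.

Let $X_k$ be the set of unital $*$-representations $x$ of $C$ on $\bc^k$.
Through $x\mapsto(x(h_1),\dots,x(h_d))$ it is a compact subset of a Euclidean
space, on which $U(k)$ acts isometrically by conjugation. Let $X_k^{\red}$ be
the closed subset of reducible representations.

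\begin{definition}
The algebra $C$ is \emph{semialgebraic} if there is an integer $N$ such that
all its irreducible representations have dimension at most $N$ and the sets
$X_1,\dots,X_N$ are semialgebraic.
\end{definition}

We assume this for the rest of the section. An element $a\in C$ defines
continuous equivariant functions $\hat a:X_k\to M_k(\bc)$, $\hat a(x)=x(a)$,
and $|a|$ is the largest of their supremum norms for $k\le N$. For a function
$f$ on a compact subset of a Euclidean space and $0<\alpha\le1$ we write
$$
\|f\|_\alpha=\sup_x|f(x)|+\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha}.
$$
For $a\in C$, let $\|a\|_\alpha\in[0,\infty]$ be the largest of the norms
$\|\hat a\|_\alpha$ on $X_1,\dots,X_N$.

We shall use Whitney's operator \cite[VI.2.2]{Stein}. It extends functions
linearly from a compact set to the ambient space, and it is bounded for the
supremum norm and for each norm $\|\cdot\|_\alpha$. After averaging over
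$U(k)$, it extends equivariant functions on invariant sets to equivariant
functions.

\begin{lemma}\label{descent}
Let $\varphi:Y\to X$ be a continuous semialgebraic surjection of compact
semialgebraic sets. There is $\theta\in(0,1]$ such that
$\|f\|_{\alpha\theta}\le c\|f\circ\varphi\|_\alpha$ for all $\alpha\in(0,1]$
and all functions $f$ on $X$.
\end{lemma}

\begin{proof}
By the {\L}ojasiewicz inequality \cite[2.6.7]{BCR}, each $(y_1,y_2)\in Y\times Y$
lies within distance $c|\varphi y_1-\varphi y_2|^\theta$ of a pair
$(y_1',y_2')$ with $\varphi y_1'=\varphi y_2'$. Now compare
$f(\varphi y_i)$ with $f(\varphi y_i')$ for $i=1,2$.
\end{proof}

\begin{lemma}\label{markov}
There is $\alpha_0>0$ such that $\|f\|_{\alpha_0}\le cn|f|$ for all $n\ge1$
and $f\in H_n$.
\end{lemma}

\begin{proof}
The set $X_k$ is a finite union of compact sets of the form
$\{g_1\ge0,\dots,g_l\ge0\}$ with polynomials $g_i$ \cite[2.7.2]{BCR}. Each is
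the projection of the compact algebraic set
$\{(x,y):y_i^2=g_i(x)\mbox{ for all }i\}$. By resolution of singularities
\cite{Hir} and induction on the dimension, a compact real algebraic set is a
finite union of projections of compact nonsingular real algebraic sets. Here
we use that real projective space is an affine real variety \cite[3.4.4]{BCR}.

On a compact nonsingular real algebraic set, the tangential gradient of a
polynomial of degree $n$ is at most $cn$ times its supremum on that set
\cite{BLMT}. So the pull-back of $\hat f$ to the disjoint union of our
nonsingular sets has Lipschitz norm at most $cn|f|$. Apply Lemma \ref{descent}.
\end{proof}

\begin{lemma}\label{central}
Let $k\le N$. There are self-adjoint $z_1,\dots,z_r\in H$ of norm at most one,
which vanish on $X_j$ for $j<k$ and take scalar values on $X_k$, with the
following property. The map $z=(\hat z_1,\dots,\hat z_r):X_k\to\br^r$ vanishes
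exactly on $X_k^{\red}$, and its other nonempty fibres are single
$U(k)$-orbits.
\end{lemma}

\begin{proof}
There is a noncommutative polynomial $\Phi$ without constant term whose values
on $M_k(\bc)$ are scalar and not all zero \cite{Formanek}. It vanishes on
$M_j(\bc)$ for $j<k$, since this is a corner of $M_k(\bc)$. Consider the real
and imaginary parts of all values of $\Phi$ on $H$. They are scalar on $X_k$,
and vanish on $X_j$ for $j<k$, hence on $X_k^{\red}$. If $x\in X_k$ is
irreducible, then $x(H)=M_k(\bc)$, so one of them is nonzero at $x$. If
$x,y\in X_k$ are irreducible and inequivalent, then $H$ maps onto
$M_k(\bc)\times M_k(\bc)$, so one of them is nonzero at $x$ and zero at $y$.
By Hilbert's basis theorem finitely many of them suffice for both purposes.
\end{proof}

We now express equivariant functions through $z$. Let $w_1,\dots,w_l$ be the
words of length at most $k^2$. The matrices $x(w_i)$ span $M_k(\bc)$ exactly
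when $x\in X_k$ is irreducible. So the determinant $\Delta(x)\ge0$ of the
operator
$$
R_x:\xi\mapsto\sum_i\tr(\xi\,x(w_i)^*)\,x(w_i)
$$
on $M_k(\bc)$ is a polynomial in $x$ which vanishes exactly on $X_k^{\red}$.
Let $R_x^\sharp$ be the adjugate of $R_x$. For a continuous equivariant
function $g:X_k\to M_k(\bc)$ and $0<\delta\le1$, put
$$
g_i(x)=\frac{\Delta(x)}{\delta+\Delta(x)^2}\,\tr\big(R_x^\sharp(g(x))\,x(w_i)^*\big).
$$
Then
\begin{equation}\label{frame}
g-\sum_ig_i\hat w_i=\frac{\delta}{\delta+\Delta^2}\,g,\qquad
\|g_i\|_\alpha\le c\,\delta^{-1}\|g\|_\alpha .
\end{equation}
Each $g_i$ is invariant and vanishes on $X_k^{\red}$. Hence $g_i=G_i\circ z$,
where $G_i$ is a continuous function on $Y_k=z(X_k)\cup\{0\}$ with $G_i(0)=0$.

\begin{lemma}\label{ideal}
Every continuous equivariant function $g:X_k\to M_k(\bc)$ which vanishes on
$X_k^{\red}$ equals $\hat a$ for some $a\in C$ which vanishes on
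$X_1,\dots,X_{k-1}$.
\end{lemma}

\begin{proof}
The functions $\hat a$ of this kind form a $C^*$-algebra. It contains
$(G\circ z)\hat w_i$ for every polynomial $G$ with $G(0)=0$, hence for every
continuous $G$ with $G(0)=0$. Let $\delta\to0$ in (\ref{frame}).
\end{proof}

The next result is our inequality of Jackson type.

\begin{proposition}\label{jackson}
Let $0<\alpha\le\alpha_0$. There are linear maps $\phi_n:C\to H$, $n\ge1$,
whose values have degree bounded by a polynomial in $n$, such that
$$
|a-\phi_na|\le c\,\kappa_n(a),\qquad\mbox{where }
\kappa_n(a)=\min\big(|a|,\ \|a\|_\alpha/n\big).
$$
\end{proposition}

\begin{proof}
Note that $|a|/n\le\kappa_n(a)$. By induction on $k$ we construct linear maps
$\phi_n:C\to H$, whose degrees and operator norms are bounded by a polynomial
in $n$, such that $|x(a-\phi_na)|\le c\kappa_n(a)$ for all $x\in X_j$ with
$j\le k$. For $k=0$ take $\phi_n=0$. The case $k=N$ is the proposition.
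Suppose that the $\phi_n$ have been constructed for $k-1$.

Extend $\hat a$ from $X_k$ by Whitney's operator, mollify at the scale
$n^{-1/\alpha}$, restrict to $X_k$ and average over $U(k)$. This gives an
equivariant function $\mu_na$, linear in $a$, with
$$
\sup|\mu_na-\hat a|\le c\kappa_n(a),\qquad\|\mu_na\|_\alpha\le cn^{1/\alpha}|a| .
$$
Put $g=\mu_na-\widehat{\phi_na}$ on $X_k$. By Lemma \ref{markov},
$\|g\|_\alpha\le cn^\tau|a|$ for some $\tau$. By the inductive hypothesis,
$|g|\le c\kappa_n(a)$ on $X_k^{\red}$. The {\L}ojasiewicz inequality bounds
the distance to $X_k^{\red}$ by a power of $\Delta$, so there is
$\gamma\in(0,1]$ with
$$
|g(x)|\le c\kappa_n(a)+cn^\tau|a|\,\Delta(x)^\gamma\qquad(x\in X_k).
$$
This also holds when $X_k^{\red}$ is empty, since $\Delta$ is then bounded
below. We have $\delta\Delta^\gamma/(\delta+\Delta^2)\le\delta^{\gamma/2}$. So
for $\delta=n^{-2(\tau+1)/\gamma}$, formula (\ref{frame}) gives
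$$
\sup\Big|g-\sum_i(G_i\circ z)\hat w_i\Big|\le c\kappa_n(a).
$$

By (\ref{frame}) and Lemma \ref{descent}, there are $\beta,\tau'>0$ with
$\|G_i\|_\beta\le cn^{\tau'}|a|$. Extend $G_i$ to $[-1,1]^r$ by Whitney's
operator, and form its Bernstein polynomial of degree $m$ in each variable,
$$
Q_i(y)=\sum_{\nu\in\{0,\dots,m\}^r}G_i(y_\nu)\,b_{\nu_1}(y_1)\cdots b_{\nu_r}(y_r).
$$
Here the $y_\nu$ are the grid points and $0\le b_j\le1$ on $[-1,1]$. Since
$\sup|Q_i-G_i|\le cm^{-\beta/2}\|G_i\|_\beta$, we can take for $m$ a fixed
power of $n$ such that $\sup|Q_i-G_i|\le c|a|/n$.

Let $f_i\in H$ be obtained by substituting $z_1,\dots,z_r$ for the variables
in this formula, in the order written. It depends linearly on $a$, has degree
at most $cm$, and $|f_i|\le(m+1)^r\sup|G_i|$. On $X_k$ it equals $Q_i\circ z$.
On $X_j$ with $j<k$ it is the scalar $Q_i(0)$, which has modulus at most
$c|a|/n$. Therefore the maps $a\mapsto\phi_na+\sum_if_iw_i$ have the required
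properties for $k$.
\end{proof}

Write $a=f+(a-f)$, where $f$ is a best approximation to $a$ in $H_n$, so that
$|f|\le2|a|$. Proposition \ref{jackson} and Lemma \ref{markov} then give
\begin{equation}\label{vp}
|a-\phi_{n^2}a|\le c\,\big(E_n(a)+|a|/n\big).
\end{equation}

\begin{proposition}\label{holder}
There are exponents $\alpha_0\ge\alpha_1\ge\dots\ge\alpha_N>0$ such that the
differential subalgebra
$$
\cL=\{a\in C:\hat a\mbox{ is $\alpha_k$-H\"older on $X_k$ for }1\le k\le N\}
$$
has property {\rm(Ch)}.
\end{proposition}

\begin{proof}
Let $Z$ be a closed invariant set with $X_k^{\red}\subset Z\subset X_k$.
Restrict the functions $\hat a$, $a\in C$, to
$X_1\sqcup\dots\sqcup X_{k-1}\sqcup Z$. The restrictions form a $C^*$-algebra.
Let $\cL_k(Z)$ be the Banach algebra of those which are $\alpha_j$-H\"older on
$X_j$ for $j<k$ and $\alpha_k$-H\"older on $Z$. We choose the exponents one at
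a time and prove by induction that $\cL_k(X_k)$ has property (Ch). This
suffices, as $\cL=\cL_N(X_N)$.

For $k=1$ we have $\cL_1(X_1^{\red})=0$. For $k>1$, apply Lemma \ref{descent}
to the surjection
$$
\bigsqcup_{0<j<k}U(k)\times X_j\times X_{k-j}\to X_k^{\red},\qquad
(u,x,y)\mapsto u(x\oplus y)u^* .
$$
It shows that $\cL_k(X_k^{\red})\simeq\cL_{k-1}(X_{k-1})$ if $\alpha_k$ is
small enough.

By Hardt's triviality theorem and the triangulation theorem
\cite[9.3.2, 9.2.1]{BCR}, the set $Y_k$ has a finite semialgebraic
triangulation, with $0$ as a vertex, such that $z$ has a continuous
semialgebraic section over every other open simplex. List the open simplices
$\sigma_0=\{0\},\sigma_1,\sigma_2,\dots$ in order of dimension, and put
$Z_i=z^{-1}(\sigma_0\cup\dots\cup\sigma_i)$. These closed invariant sets
increase from $X_k^{\red}$ to $X_k$.

Let $D_i$ be the algebra of equivariant $\alpha_k$-H\"older functions on $Z_i$
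which vanish on $Z_{i-1}$. We claim that restriction gives a linearly split
extension
\begin{equation}\label{cell}
0\to D_i\to\cL_k(Z_i)\to\cL_k(Z_{i-1})\to0 .
\end{equation}
Take an element of $\cL_k(Z_{i-1})$, coming from $a\in C$, and extend its last
component to $X_k$ by the equivariant Whitney operator. The result differs
from $\hat a$ by a function vanishing on $X_k^{\red}$. By Lemma \ref{ideal} it
comes, together with the unchanged lower components, from an element of $C$.
This defines a bounded linear section. The same argument shows that the kernel
is all of $D_i$.

It remains to prove that $D_i$ has property (Ch) for small $\alpha_k$. If
$\sigma_i$ is a vertex, then $D_i\simeq M_k(\bc)$. Otherwise let
$m=\dim\sigma_i$, and choose a continuous semialgebraic map $s:\br^m\to X_k$
such that $z\circ s$ is a homeomorphism onto $\sigma_i$. Let $\Gamma$ be the
closure of the graph of $s$ in $S^m\times X_k$. Its points outside the graph
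lie in $\{\infty\}\times Z_{i-1}$. The image of $s$ meets each orbit in
$Z_i\setminus Z_{i-1}$ exactly once. Hence $f\mapsto f\circ s$ preserves the
supremum norm and identifies $D_i$ with a differential subalgebra of
$C_0(\br^m,M_k(\bc))$. By Lemma \ref{descent} for $\Gamma\to S^m$, its
elements are $\beta$-H\"older on $S^m$ for some $\beta>0$.

Conversely, let $f'$ be a Lipschitz function on $S^m$ with $f'(\infty)=0$. Put
$f(us(y)u^*)=uf'(y)u^*$, and $f=0$ on $Z_{i-1}$. This is well defined by
Schur's lemma. The pull-back of $f$ under the surjection
$$
(U(k)\times\Gamma)\sqcup Z_{i-1}\to Z_i,\qquad(u,y,x)\mapsto uxu^*,
$$
is Lipschitz. By Lemma \ref{descent}, $f$ is $\theta_i$-H\"older, where
$\theta_i$ depends only on this surjection. Choose $\alpha_k\le\theta_i$ for
all $i$. Then Lemma \ref{sphere} applies to $D_i$, and the extensions
(\ref{cell}) complete the induction.
\end{proof}

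\begin{proposition}\label{semialg}
Let $C$ be semialgebraic and let $\omega$ be a weight.
\begin{itemize}
\item[\rm(a)] The Schwartz algebra $\cS(C)$ has property {\rm(Ch)}.
\item[\rm(b)] If $\liminf\log\omega(n)/\log n>0$, then $\cS^\omega(C)$ has
property {\rm(Ch)}.
\item[\rm(c)] If $\limsup\log\omega(n)/\log n>0$, then
$ch:K_*(C)\otimes\bc\to HP_*(\cS^\omega(C))$ is injective.
\end{itemize}
\end{proposition}

\begin{proof}
For an integer $s\ge2$ let $B_s$ be the closure of $H$ in $\cS^s(C)$. The best
approximations $f_n\in H_n$ to an element of $\cS^{s+1}(C)$ converge to it in
$\cS^s(C)$. So $\cS^{s+1}(C)\subset B_s$ and $\cS(C)=\bigcap B_s$. If
$a\in B_s$, then by Lemma \ref{markov} the series
$f_1+\sum_{j\ge0}(f_{2^{j+1}}-f_{2^j})$ converges to $a$ in $\cL$. So
$B_s\subset\cL$. All these algebras contain $H$, and hence have the $K$-theory
of $C$.

Apply Proposition \ref{jackson} with $\alpha=\alpha_N$. By (\ref{polynorm}),
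the maps $\phi_n:\cL\to B_s$ satisfy (\ref{smoothing}). So
$HP_*(B_s)\simeq HP_*(\cL)$, and $B_s$ has property (Ch) by Proposition
\ref{holder}. Lemma \ref{milnor} now gives (a).

For large $s$ we have $B_s\subset\cS^\omega(C)$. By (\ref{vp}), the maps
$\phi_{n^2}:\cS^\omega(C)\to B_s$ satisfy (\ref{smoothing}) on any set of
integers on which $n^\epsilon\le c\,\omega(n)$, with $0<\epsilon\le1$. For
small $\epsilon$ this holds for all $n$ in case (b), and for infinitely many
$n$ in case (c). Apply the two parts of Proposition \ref{compare}.
\end{proof}

\section{The Schwartz algebras of a reductive group}

Let $G$ be a reductive $p$-adic group, with centre $Z(G)$. Fix a maximal split
torus $A$, its centralizer $M$, a parabolic subgroup $P=MU$, and a special
point $o$ in the apartment of $A$ in the extended building. Let $K_0$ be the
stabilizer of $o$, and let $\ell(g)$ be the distance from $o$ to $go$. The
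group $M$ acts on the apartment through a lattice of translations, with kernel
$M_0=M\cap K_0$. Let $M^+$ consist of the elements whose translation lies in
the closed Weyl chamber which contracts $U$. Then $G=K_0M^+K_0=PK_0$
\cite[3.3]{Tits}.

From now on $K$ runs through the congruence subgroups at $o$ defined in
\cite[I.2]{SS}. They are normal in $K_0$ and form a decreasing sequence which
is a basis of neighbourhoods of $1$. Each has an Iwahori decomposition
$K=K^+K_MK^-$ with $mK^+m^{-1}\subset K^+$, $mK_Mm^{-1}=K_M$ and
$m^{-1}K^-m\subset K^-$ for $m\in M^+$. Let $\cH(G)$ be the Hecke algebra,
$e_K$ the idempotent of $K$, and $\cH(G//K)=e_K\cH(G)e_K$. We need three
theorems of Bernstein.
\begin{itemize}
\item[(B1)] The dimension of $\pi^K$ is bounded as $\pi$ runs through the
irreducible unitary representations of $G$ \cite{Ber}.
\item[(B2)] If a smooth representation is generated by its $K$-fixed vectors,
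then so is each of its subrepresentations \cite[3.9]{BD}, \cite[I.3]{SS}.
\item[(B3)] For $K'\subset K$, the space $e_{K'}\cH(G)e_K$ is finitely
generated over the Bernstein centre \cite[3.3]{BD}, and therefore as a right
module over $\cH(G//K)$.
\end{itemize}

For $2\le q<\infty$ let $\widehat G_q$ be the set of irreducible unitary
representations whose smooth matrix coefficients have modulus in
$L^{q'}(G/Z(G))$ for all $q'>q$. Let $\widehat G_\infty$ be the whole unitary
dual. Let $C^*_q(G)$ be the completion of $\cH(G)$ in the norm
$\sup\{\|\pi(f)\|:\pi\in\widehat G_q\}$. Then $C^*_\infty(G)=C^*(G)$, and
$C^*_2(G)=C^*_r(G)$ because $\widehat G_2$ is the tempered dual \cite{CHH}.

For $a\in C^*_q(G//K)=e_KC^*_q(G)e_K$, let $E'_n(a)$ be the distance from $a$
to the space of functions in $\cH(G//K)$ supported in $\{\ell\le n\}$. Define
\begin{align*}
S_q^\omega(G//K)&=\{a: E'_n(a)=O(1/\omega(n))\},\\
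S_q(G//K)&=\{a: E'_n(a)=O(n^{-s})\mbox{ for all }s\}.
\end{align*}

\begin{lemma}\label{identify}
The algebra $\cH(G//K)$ has finitely many self-adjoint generators, with
respect to which
$$
S_q^\omega(G//K)=\cS^\omega(C^*_q(G//K)),\qquad S_q(G//K)=\cS(C^*_q(G//K)).
$$
Moreover, $S_2(G//K)$ is Harish-Chandra's algebra $S(G//K)$.
\end{lemma}

\begin{proof}
We follow \cite{Ber}. Put $T_g=e_K*\delta_g*e_K$ and $\ind(g)=[KgK:K]$. The
$T_g$ span $\cH(G//K)$. By the Iwahori decomposition, $T$ and $\ind$ are
multiplicative on $M^+$. Choose $a_1,\dots,a_l\in A\cap M^+$ whose
translations are positive multiples of the fundamental coweights. Choose
$a_{l+1},\dots,a_r\in A\cap Z(G)$ whose translations form a basis of the
central directions together with its negative. The translations of all the
$a_i$ generate the closed Weyl chamber as a cone. Taking integer parts of
coordinates, we can write every $g\in G$ as $kma_1^{n_1}\cdots a_r^{n_r}k'$.
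Here $k,k'\in K_0$, the element $m$ lies in a fixed finite subset of $M^+$,
and the integers $n_i\ge0$ satisfy $\sum n_i\le c\,\ell(g)$. Then
\begin{equation}\label{cartan}
T_g=T_kT_mT_{a_1}^{n_1}\cdots T_{a_r}^{n_r}T_{k'} .
\end{equation}
As generators take the real and imaginary parts of the finitely many elements
$T_k$, $T_m$, $T_{a_i}$. Functions supported in $\{\ell\le n\}$ have degree at
most $cn$, and elements of degree at most $n$ are supported in
$\{\ell\le cn\}$. Since $\omega(2n)\le c\,\omega(n)$, the first assertion
follows, with equivalent norms.

By Vign\'eras \cite{Vig}, $S(G//K)$ is the space of $K$-bi-invariant functions
$f$ with $(1+\ell)^sf\in L^2(G)$ for all $s$, and it embeds continuously in
$C^*_r(G)$. Truncation shows that $S(G//K)\subset S_2(G//K)$. Conversely, an
element $a\in C^*_r(G//K)$ is convolution by the function $a(e_K)$, whose
$L^2$-norm is at most $c|a|$. So the $L^2$-norm of this function on
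$\{\ell>n\}$ is at most $cE'_n(a)$. This gives the opposite inclusion.
\end{proof}

\begin{proposition}\label{dual}
For $2\le q\le\infty$ the algebra $C^*_q(G//K)$ is semialgebraic.
\end{proposition}

\begin{proof}
By (B1) its irreducible representations have dimension at most some $N$.
Suppose first that $q=\infty$. The unital $*$-representations $x$ of
$H=\cH(G//K)$ on $\bc^k$ form a real algebraic set. We show that $X_k$ is a
union of connected components of this set, and hence semialgebraic.

The smooth representation $V_x=\cH(G)e_K\otimes_H\bc^k$ carries the invariant
Hermitian form
$$
\langle f\otimes v,f'\otimes v'\rangle=\langle x(f'^**f)v,v'\rangle .
$$
If this form is positive, then the completion of $V_x$ is a unitary
representation whose $K$-fixed part is $x$, so $x\in X_k$. Conversely, if
$x\in X_k$ then the form is positive, because every matrix $(f_i^**f_j)$ with
$f_i\in\cH(G)e_K$ is positive over $C^*_\infty(G//K)$.

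For any $x$, the form is positive definite on $V_x^K=\bc^k$. Its radical is
thus a subrepresentation without $K$-fixed vectors, and is zero by (B2). So
the form is nondegenerate on $V_x^{K'}$ for each $K'\subset K$. Let
$f_1,\dots,f_m$ generate $e_{K'}\cH(G)e_K$ over $H$, as in (B3). Then
$V_x^{K'}$ is the quotient of $(\bc^k)^m$ by the span of the vectors
$(x(y_i)v)_i$, where $y_i\in H$ and $\sum f_iy_i=0$. Hence $\dim V_x^{K'}$ is
upper semicontinuous in $x$. By nondegeneracy it equals the rank of the
Hermitian matrix $(x(f_i^**f_j))$, which is lower semicontinuous. The rank of
this matrix is therefore locally constant, and so is its signature. Thus, for
every $K'$, positivity on $V_x^{K'}$ depends only on the connected component
of $x$. This settles the case $q=\infty$.

Now let $q<\infty$, and let $\pi$ be an irreducible unitary representation
with $x=\pi^K\ne0$. Its smooth vectors are spanned by translates of $K$-fixed
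ones. So its coefficients are $L^{q'}$ modulo the centre exactly when
$\int_{G/Z(G)}\|x(T_g)\|^{q'}dg$ is finite. Put
$$
\Sigma_i=\sum_{n\ge0}\ind(a_i)^n\,\|x(T_{a_i})^n\|^{q'}\qquad(1\le i\le l).
$$
By (\ref{cartan}) the integral is at most $c\prod_i\Sigma_i$. It is at least
$c^{-1}\Sigma_i$ for each $i$, because the images of the sets $Ka_i^nK$ in
$G/Z(G)$ are disjoint, with volumes proportional to $\ind(a_i)^n$. Since
$\ind(a_i)>1$, we obtain a form of Casselman's criterion:
$\pi\in\widehat G_q$ if and only if the spectral radius of $x(T_{a_i})$ is at
most $\ind(a_i)^{-1/q}$ for $1\le i\le l$. Thus the $k$-dimensional
representations $\pi^K$ with $\pi\in\widehat G_q$ form a bounded semialgebraic
set $W_k$.

The algebra $C^*_q(G//K)$ embeds in
$\bigoplus_{k\le N}C(\overline{W_k},M_k(\bc))$. By \cite[2.10.2]{Dix} its
irreducible representations are the irreducible summands of the points of the
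sets $\overline{W_k}$. Its representations of a given dimension are the direct
sums of these. They form a semialgebraic set by the Tarski--Seidenberg theorem.
\end{proof}

The next lemma will show that our conditions on the weight are necessary.

\begin{lemma}\label{loop}
Suppose that $G$ is not compact. For small $K$ there are a unitary
$u\in\cH(G//K)$, an integer $\lambda\ne0$ and a loop $\pi_t$, $t\in S^1$, of
admissible tempered unitary representations with the following properties.
The restriction of $\pi_t$ to $K_0$ does not depend on $t$, the map
$t\mapsto\pi_t(f)$ is continuous for $f\in\cH(G)$, and $u$ acts on
$\pi_t^K\ne0$ by the scalar $t^\lambda$.
\end{lemma}

\begin{proof}
As $G$ is not compact, $A\ne1$. Take a rational character of $A$ which is
fixed by no nontrivial element of the Weyl group. Compose it with a unitary
character of $F^\times$ whose restriction to the units has large order. This
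gives a unitary character $\chi$ of $A$ whose restriction to $A\cap M_0$ has
trivial stabilizer in the Weyl group. Since $M/A$ is compact, $M$ has a finite
dimensional irreducible unitary representation $\sigma$ on which $A$ acts by
$\chi$. The Bernstein variety of $(M,\sigma)$ is then the set of unramified
twists $\sigma\otimes\nu$, with no identifications by the Weyl group.

Fix $a\in A\setminus M_0$. By \cite[2.13]{BD} the Bernstein centre contains an
element $\zeta$ which equals $\nu(a)$ at $\sigma\otimes\nu$ and equals $1$ on
all other components. If an irreducible unitary representation has cuspidal
support $\sigma\otimes\nu$, then it is isomorphic to its Hermitian dual. So
$\sigma\otimes\nu\simeq\sigma\otimes\bar\nu^{-1}$, and $|\nu(a)|=1$. Thus
$u=\zeta e_K$ is unitary in every irreducible representation of
$C^*_\infty(G//K)$, and hence is unitary.

Choose a homomorphism $\varphi:M/M_0\to\bz$ with $\lambda=\varphi(a)\ne0$. Let
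$\pi_t$ be unitarily induced from the representation $\sigma\otimes t^\varphi$
of $P$, and realize it on functions on $K_0$. These representations have the
stated properties once $K$ is small.
\end{proof}

Let $S_q(G)$ and $S_q^\omega(G)$ be the unions over $K$ of the algebras
defined above. As in \cite{Sol1}, their periodic cyclic homology is taken to
be the direct limit over $K$. For $S_2(G)=S(G)$ this agrees with the theory
based on inductive tensor products; see \cite[Theorem 6]{BP1} for $GL(n)$ and
\cite{Sol2} in general. The algebras at level $K$ have the $K$-theory of
$C^*_q(G//K)$, and $K_*(C^*_q(G))=\varinjlim K_*(C^*_q(G//K))$. So the Chern
characters at the various levels define a Chern character on $K_*(C^*_q(G))$.
We can now state the main result.

\begin{theorem}\label{main}
Let $G$ be a reductive $p$-adic group and let $2\le q\le\infty$.
\begin{itemize}
\item[\rm(a)] The Chern character
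$$
ch:K_*(C^*_q(G))\otimes_{\bz}\bc\to HP_*(S_q(G))
$$
is an isomorphism. The same holds at each level $K$, and the groups
$K_*(C^*_q(G//K))$ are finitely generated.
\item[\rm(b)] Suppose that $G$ is not compact, and let $\omega$ be a weight. Then
$$
ch:K_*(C^*_q(G))\otimes_{\bz}\bc\to HP_*(S^\omega_q(G))
$$
is injective if and only if $\limsup\log\omega(n)/\log n>0$. It is surjective
if and only if $\liminf\log\omega(n)/\log n>0$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{identify} and Proposition \ref{dual}, Proposition \ref{semialg}
applies at every level $K$. Direct limits are exact, so this proves (a) and
the sufficiency of both conditions in (b).

For the necessity, take $K$, $u$ and $\pi_t$ from Lemma \ref{loop}, and put
$\mathcal A=S^\omega_q(G//K)$. For $K'\subset K$ the loop defines a
homomorphism from $C^*_q(G//K')$ to a matrix algebra over $C(S^1)$. It sends
the class $[u]$ to a class of winding number $\lambda\dim\pi_1^K$. So $[u]$ has
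infinite order at every level $K'$, and in $K_1(C^*_q(G))$. The traces
$\tr\pi_t$, applied to the component of degree zero, define functionals on
$HP_0(S^\omega_q(G))$. On the image of $ch$ they do not depend on $t$.

Put $h=u+u^*$. We claim that both $v=u$ and $v=e^{ih}$ satisfy
\begin{equation}\label{powers}
\|v^{\pm n}\|_\omega\le c\,\omega(n)\qquad(n\ge1).
\end{equation}
For $u$ this follows from (\ref{polynorm}). The unitary $e^{\pm inh}$ lies
within $2^{-m}$ of its Taylor polynomial of degree $m$ in $h$ whenever
$m\ge12n$, and this gives the other case.

\smallskip
\emph{First case: $\limsup\log\omega(n)/\log n=0$.} In the algebraic periodic
complex of $\bc[z,z^{-1}]$ there is an even chain $\eta$ with
$$
ch(z)-\tfrac12ch(z^2)=\partial\eta .
$$
Mapping the component of degree one to ordinary differential forms gives
$d\eta_0=0$, so $\eta_0$ is a scalar. Let $v$ be $u$ or $e^{ih}$, and let
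$\eta^{(j)}\in\widehat\Omega\mathcal A$ be the image of $\eta$ under
$z\mapsto v^{2^j}$. By (\ref{odd}) and (\ref{powers}), the components of
degree $k$ of $\eta^{(j)}$ and of $ch(v^{2^j})$ have norm at most
$c_k\,\omega(2^j)^{k+1}$, which is $O(2^{j/2})$. Hence
$\xi=\sum_{j\ge0}2^{-j}\eta^{(j)}$ converges, and telescoping gives
$$
ch(v)=\partial\xi,\qquad\xi_0\in\bc e_K .
$$
With $v=u$ this shows that $ch$ is not injective.

Now take $v=e^{ih}$. In the Fr\'echet algebra of entire functions, $e^{iz}$ is
smoothly homotopic to $1$ through invertible elements. So $ch(e^{iz})$ is the
boundary of an even chain. Passing to ordinary one-forms shows that the
component of degree zero of this chain is $iz$ plus a constant. Let $\xi'$ be
its image under $z\mapsto h$. Then $\xi'-\xi$ is a cycle, and the value of
$\tr\pi_t$ on it is $i(t^\lambda+t^{-\lambda})\dim\pi_1^K$ plus a constant.
This depends on $t$, so $ch$ is not surjective.

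\smallskip
\emph{Second case: $\liminf\log\omega(n)/\log n=0<\limsup\log\omega(n)/\log n$.}
Let $\mathcal Z$ be the Fr\'echet space of odd cycles in
$\widehat\Omega\mathcal A$. The cycles $\xi_n=ch(u^n)/n$ all represent
$ch[u]$. By (\ref{odd}) and (\ref{powers}), the component of degree $k$ of
$\xi_n$ has norm at most $c_k\,\omega(n)^{k+1}/n$. So $\xi_n\to0$ in
$\mathcal Z$ along a subsequence.

Suppose that $ch$ is surjective. For $K'\subset K$, lift $ch$ to a linear map
$\gamma$ from the finite dimensional space $K_1(C^*_q(G//K'))\otimes\bc$ to
the cycles of level $K'$. Let $\mathcal F_{K'}$ be the Fr\'echet space of
triples $(\xi,\eta,y)$ with $\xi\in\mathcal Z$ and $\xi=\partial\eta+\gamma(y)$
at level $K'$. The images of the countably many projections
$\mathcal F_{K'}\to\mathcal Z$ cover $\mathcal Z$. By Baire's theorem and the
open mapping theorem, one of these projections is surjective and open. The
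Chern character is injective at that level, by Proposition \ref{semialg}(c).
So $y$ is determined by $\xi$, and depends continuously on it. But
$y(\xi_n)=[u]\ne0$ for all $n$, which is a contradiction.
\end{proof}

\begin{remark}\label{wild}
Part (a) fails for some completions between $C^*(G)$ and $C^*_r(G)$. Let
$G=PGL(2,F)$, and let $\pi_1,\pi_2,\dots$ be distinct spherical complementary
series whose parameters converge monotonically to an interior parameter.
Complete $\cH(G)$ with respect to the $\pi_j$ and the regular representation,
and define the Schwartz algebra as above. The eigenvalue of the standard Hecke
operator on $\pi_j^{K_0}$ is isolated in its spectrum. The corresponding
spectral projection $e_j$ lies in the Schwartz algebra, and
$\tr\pi_i(e_j)=\delta_{ij}$. If the numbers $c_j>0$ tend to zero fast enough,
then $\sum c_j\,ch(e_j)$ converges to a cycle on which $\tr\pi_j$ takes the
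value $c_j$. On the image of $ch$ these values are eventually constant in $j$.
So $ch$ is not surjective.
\end{remark}

\begin{remark}
For $q=2$, part (a) is the theorem of \cite{BP2,Sol1}, obtained here without
the Fourier transform. For $q=\infty$ it concerns different groups. If
$G=SL(n,F)$ with $n\ge3$, the Kazhdan projection has infinite order in
$K_0(C^*(G))$, as one sees from the trivial representation, and it maps to
zero in $C^*_r(G)$. By Theorem \ref{main}, its Chern character is a nonzero
element of the kernel of $HP_0(S_\infty(G))\to HP_0(S(G))$.
\end{remark}

\end{document}
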